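\documentclass[twoside,centertags]{amsart}
\usepackage[cmtip,all]{xy}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathscr{V}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\VN}{\mathscr{V}^{\mathbb N}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ass}{\mathtt{Ass}}
\newcommand{\uAss}{\mathtt{uAss}}
\newcommand{\Ainf}{\mathtt{A}_\infty}
\newcommand{\uAinf}{\mathtt{uA}_\infty}
\newcommand{\D}{\mathtt{D}}
\newcommand{\uD}{\mathtt{uD}}
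\newcommand{\into}{\rightarrowtail}
\newcommand{\onto}{\twoheadrightarrow}

\begin{document}

\title{Homotopy units via division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Muro's theorem that the map from the associative operad to the unital associative operad is a homotopy epimorphism. Instead of an explicit resolution of the unital associative operad, we use an operad obtained from the associative one by attaching five cells, of dimensions $0$ and $1$. The argument is the same for spaces, chain complexes and spectra. It also shows that a map from the $A$-infinity operad to any operad is unital up to homotopy as soon as it is unital on $\pi_0$.
\end{abstract}

\maketitle

\section{Introduction}

An associative multiplication has at most one unit. In terms of non-symmetric operads in a closed symmetric monoidal category $\V$, the canonical map $\phi\colon\Ass\to\uAss$ from the associative operad to the unital associative operad is an epimorphism in the category $\Op(\V)$ of such operads. Muro proved that this remains true in homotopy theory.

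By a \emph{base category} we mean a cofibrantly generated closed symmetric monoidal model category which satisfies the monoid axiom and whose generating cofibrations and generating trivial cofibrations can be chosen with presentable sources. Operads in a base category form a model category \cite{I}.

\begin{thm}[{\cite[Theorem 1.2]{units}}]\label{main}
If $\V$ is a simplicial or complicial base category satisfying the strong unit axiom, then $\phi\colon\Ass\to\uAss$ is a homotopy epimorphism in $\Op(\V)$.
\end{thm}

That is, for every operad $\mathcal O$ the map of derived mapping spaces
$$\phi^*\colon\Map(\uAss,\mathcal O)\longrightarrow\Map(\Ass,\mathcal O)$$
is a weak equivalence onto a union of components. \emph{Simplicial} and \emph{complicial} mean that $\V$ receives a symmetric monoidal left Quillen functor from simplicial sets or from chain complexes over a commutative ring, respectively. The strong unit axiom \cite[Definition A.9]{II} is a weakening of the condition that the tensor unit $\unit$ be cofibrant. We prove the following statement, from which Theorem \ref{main} follows in a few lines.

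\begin{thm}\label{cof}
If $\V$ is any base category with cofibrant tensor unit, then $\phi$ is a homotopy epimorphism in $\Op(\V)$.
\end{thm}

The proof in \cite{units} goes through several base categories. For groupoids it is a coherence computation. For chain complexes it is an inductive computation in a resolution of $\uAss$ with infinitely many generators, which comes from the unital associahedra of \cite{MT}. The two cases are combined, by means of the Dold--Kan equivalence and the Hurewicz theorem, to reach simplicial sets. The closest other result is Lurie's theorem on quasi-unital algebras in monoidal $\infty$-categories \cite[\S5.4.3]{HA}. It is applied to $\infty$-operads in \cite{HKK} and has versions with many objects \cite{Harpaz,Haugseng,Oldervoll}. We use none of these results.

Our proof is modelled on an exercise. If a semigroup has an element $u$ such that the equations $uy=x$ and $zu=x$ can be solved for every $x$, then it is a monoid. Accordingly, we form an operad $\D$ by attaching to $\Ass$ a constant $u$, two unary operations $s$ and $t$, and two homotopies
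$$u\cdot s(x)\simeq x,\qquad t(x)\cdot u\simeq x.$$
No higher homotopies are attached. We show, by solving one lifting problem for monoids, that adding a strict unit to $\D$ does not change its homotopy type. This makes $\uAss$ a homotopy retract of $\D$. So $\uAss$ has the same property, and that is the theorem.

Several ingredients are borrowed. The reduction to a push-out along $\phi$ is Muro's, and we reprove it. Detecting units through cancellable objects goes back to Saavedra, see \cite{JK}. Asking separately for a left and a right inverse, so as to avoid coherence conditions, is the idea behind bi-invertible maps \cite[\S4.3]{HoTT}. Proposition \ref{lift} says in effect that a certain map of monoids is a derived localization, compare \cite{DK1,BCL}, and its proof uses the usual stepwise construction of free algebras \cite{Kelly}. The action of a quasi-unital algebra on itself is central to Lurie's proof, and transferring structure by means of the endomorphisms of a map is a standard device \cite{BM}. What we believe to be new is the operad $\D$ and the argument built on it.

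Sections \ref{hee} and \ref{operads} collect generalities and reduce the problem to finding a suitable operad. Section \ref{proof} contains the proof of Theorem \ref{cof} and a description of the image of $\phi^*$. Theorem \ref{main} is deduced in Section \ref{transfer}. For model categories we follow \cite{Hovey,Hirschhorn}.

\section{Homotopy epimorphisms}\label{hee}

\begin{defn}
A morphism $f\colon X\to Y$ in a model category $\mathscr M$ is a \emph{homotopy epimorphism} if, for all $Z$, each homotopy fiber of $f^*\colon\Map(Y,Z)\to\Map(X,Z)$ is empty or weakly contractible. Equivalently, $f^*$ is injective on $\pi_0$ and bijective on all higher homotopy groups at all base points.
\end{defn}

This property depends only on the isomorphism class of $f$ as an arrow of $\Ho\mathscr M$. We need the following standard criterion.

\begin{lem}\label{crit}
A cofibration $f\colon X\into Y$ between cofibrant objects is a homotopy epimorphism if the second inclusion $Y\to Y\cup_XY$ is a weak equivalence.
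\end{lem}

\begin{proof}
Compute $\Map(-,Z)$ as $\mathscr M(-,Z_\bullet)$ for a simplicial resolution $Z_\bullet$ of $Z$. Then $f^*$ is a Kan fibration, and its pull-back along itself is the trivial fibration $\Map(Y\cup_XY,Z)\to\Map(Y,Z)$. Every non-empty fiber of $f^*$ is a fiber of this pull-back.
\end{proof}

\section{Operads}\label{operads}

In this section and the next, $\V$ is a base category with cofibrant tensor unit $\unit$. Operads are non-symmetric. The operad $\uAss$ is $\unit$ in each arity, and $\Ass$ differs from it only in that $\Ass(0)=\varnothing$. We write $\mu$ for the binary operation of either, and for its image in any operad under $\Ass$.

We use the following general facts. They are not affected by the corrections in \cite{corr}.

\begin{thm}[{\cite[Theorem 1.1]{I}, \cite[\S3 and Theorem 1.11]{II}}]\label{model}
The category $\Op(\V)$ is a model category with aritywise weak equivalences and fibrations. Moreover:
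\begin{enumerate}
\item If the source of a cofibration of operads is aritywise cofibrant, so is the target. In particular, cofibrant operads are aritywise cofibrant.
\item The push-out along a cofibration of a weak equivalence between aritywise cofibrant operads is a weak equivalence.
\end{enumerate}
\end{thm}

\begin{rem}\label{seq}
The category $\VN$ of sequences is closed symmetric monoidal, with
$$(X\otimes Y)(n)=\coprod_{p+q=n}X(p)\otimes Y(q),\qquad
\Hom(X,Y)(n)=\prod_{p\geq0}\Hom(X(p),Y(p+n)).$$
Its aritywise model structure satisfies the push-out product axiom, because a push-out product in $\VN$ is aritywise a coproduct of push-out products in $\V$. We write $V[n]$ for an object $V$ of $\V$ placed in arity $n$, and we identify $V$ with $V[0]$.

\emph{Monoids, semigroups (non-unital monoids), modules and algebras over operads will always be taken in $(\VN,\otimes)$.} The free algebra over an operad $\mathcal O$ on a sequence $X$ is $\coprod_n\mathcal O(n)\otimes X^{\otimes n}$. Hence the underlying sequence of $\mathcal O$ is the free $\mathcal O$-algebra on $\unit[1]$. In particular, an operad under $\Ass$ is a semigroup with product $a\cdot b=\mu(a,b)$, and an operad under $\uAss$ is a monoid.
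\end{rem}

\begin{rem}\label{SS}
Let $T$ be the free monoid functor and $j\colon X\into Y$ a cofibration in $\VN$. Let $R\to R'$ be a push-out of $T(j)$ in the category of monoids. By \cite[proof of Lemma 6.2]{SS}, the underlying map is a countable composition whose $n$-th stage is a push-out of $R^{\otimes(n+1)}\otimes j^{\odot n}$, where $\odot$ denotes the push-out product. Therefore, if $R$ is cofibrant in $\VN$, then $R\to R'$ is a cofibration in $\VN$.
\end{rem}

The next lemma tells us what to look for.

\begin{lem}\label{reduce}
Suppose that $\phi$ factors through a cofibration $\Ass\into\mathcal P$ such that $\mathcal P\to\uAss\cup_{\Ass}\mathcal P$ is a weak equivalence. Then $\phi$ is a homotopy epimorphism.
\end{lem}

\begin{proof}
Push-out and restriction along $\phi$ form a Quillen pair between operads under $\Ass$ and operads under $\uAss$. Its derived unit $\eta$ is a natural transformation on the homotopy category of operads under $\Ass$. When $\Ass\into\mathcal Q$ is a cofibration, $\eta_{\mathcal Q}$ is represented by $\mathcal Q\to\uAss\cup_{\Ass}\mathcal Q$. By hypothesis $\eta$ is invertible at $\mathcal P$, hence at the weakly equivalent object $\uAss\cup_{\Ass}\mathcal P$. The given map $\mathcal P\to\uAss$ makes $\uAss$ a retract of the latter under $\Ass$. So $\eta$ is invertible at $\uAss$.

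Choose a cofibrant resolution $\Ainf\to\Ass$, and factor $\Ainf\to\uAss$ as a cofibration $\Ainf\into\uAinf$ followed by a weak equivalence. Put $\mathcal Q=\Ass\cup_{\Ainf}\uAinf$ and consider the commutative square
$$\xymatrix{\uAinf\ar[r]\ar[d]&\uAinf\cup_{\Ainf}\uAinf\ar[d]\\
\mathcal Q\ar[r]&\uAss\cup_{\Ainf}\uAinf}$$
whose top arrow is the second inclusion. The vertical arrows are push-outs along cofibrations of $\Ainf\to\Ass$ and $\uAinf\to\uAss$, so they are weak equivalences by Theorem \ref{model}. In particular $\mathcal Q\to\uAss$ is a weak equivalence under $\Ass$. The bottom arrow represents $\eta_{\mathcal Q}$, so it is a weak equivalence. Hence the top arrow is one too, and Lemma \ref{crit} applies.
\end{proof}

\section{Main theorem for a cofibrant tensor unit}\label{proof}

Theorem \ref{cof} is the conjunction of Lemma \ref{reduce} and Proposition \ref{key} below.

Fix a cylinder $(i_0,i_1)\colon\unit\amalg\unit\into C\stackrel{\sim}{\to}\unit$. A \emph{homotopy} between two maps $X\to Y$ in $\VN$ is a map $C\otimes X\to Y$ which restricts to them along $i_0$ and $i_1$. We write $\simeq$ for the equivalence relation generated by homotopies. Since $i_0$ is a trivial cofibration, the monoid axiom shows that $C\otimes X\to X$ is a weak equivalence for every $X$. So homotopic maps agree in $\Ho\VN$.

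An \emph{element} of $X$ is a map $\unit\to X$. An element $a$ of a monoid is \emph{homotopy invertible} if there are elements $a'$ and $a''$ with $a'a\simeq1\simeq aa''$. Morphisms of monoids preserve such elements. Such an element acts by a weak equivalence on every left or right module, since its action has a left and a right inverse in $\Ho\VN$.

\begin{defn}
Let $R$ be a semigroup with a chosen element $u$, and let $b\colon Y\to R$ be a map in $\VN$. A \emph{division} of $b$ is a quadruple $\delta=(s,t,h,k)$ consisting of maps $s,t\colon Y\to R$, a homotopy $h$ from $u\cdot s$ to $b$, and a homotopy $k$ from $t\cdot u$ to $b$.
\end{defn}

A map $j\colon X\to Y$ yields a division $\delta j$ of $bj$. A morphism of semigroups $f\colon R\to R'$ yields a division $f\delta$ of $fb$, the chosen element of $R'$ being $fu$.

\begin{defn}
Freely adjoin to $\Ass$ an element $u$ of arity $0$ and two elements $s,t$ of arity $1$, and put
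$$\lambda=\mu\circ_1u,\qquad\rho=\mu\circ_2u.$$
Then attach a homotopy $h$ from $\lambda\circ_1s$ to $\id$ and a homotopy $k$ from $\rho\circ_1t$ to $\id$, by taking two push-outs along the free operad map on $(\unit\amalg\unit)[1]\into C[1]$. The result is the \emph{division operad} $\D$. We write
$$\psi\colon\D\longrightarrow\uD=\uAss\cup_{\Ass}\D$$
for the canonical map.
\end{defn}

By construction $\Ass\into\D$ is a cofibration. The map $\phi$ factors through it: send $u$ to the unit, $s$ and $t$ to $\id$, and $h$ and $k$ to the constant homotopy. A $\D$-algebra is a semigroup with an element $u$ and a division of its identity map. A $\uD$-algebra is a monoid with the same data. Morphisms are the maps preserving all this structure. Note that $u$ is \emph{not} the unit of $\uD$.

We start with the exercise from the introduction.

\begin{lem}\label{inv}
The elements $\lambda$ and $\rho$ are homotopy invertible in the monoid $(\D(1),\circ_1)$.
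\end{lem}

\begin{proof}
They have right homotopy inverses $s$ and $t$. Substituting an element $c$ of $\D(0)$ into $k$ gives $t(c)\cdot u\simeq c$. Put $e=t(u)$ and $v=t(e)$, so that $e\cdot u\simeq u$ and $v\cdot u\simeq e$. Writing elements of $\D(1)$ as expressions in a variable $x$, we get
$$v\cdot u\cdot x\simeq e\cdot x\simeq e\cdot u\cdot s(x)\simeq u\cdot s(x)\simeq x.$$
Thus $\mu\circ_1v$ is a left homotopy inverse of $\lambda$. By the mirror image of this argument, $\mu\circ_2s(s(u))$ is a left homotopy inverse of $\rho$.
\end{proof}

Next, dividing by a homotopy invertible element is a contractible choice.

\begin{lem}\label{div}
Let $p\colon E\to E'$ be a morphism of monoids which is a fibration between fibrant objects of $\VN$, and let $u$ be a homotopy invertible element of $E$. Let $j\colon X\into Y$ be a cofibration in $\VN$ and $b\colon Y\to E$ a map. Given divisions $\alpha$ of $bj$ and $\beta$ of $pb$ with $p\alpha=\beta j$, there is a division $\delta$ of $b$ with $\delta j=\alpha$ and $p\delta=\beta$.
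\end{lem}

\begin{proof}
The halves $(s,h)$ and $(t,k)$ of a division are independent and symmetric, so we treat the first. Let $P(E)$ be the mapping path object of the weak equivalence $u\cdot-\colon E\to E$, that is, the pull-back of this map and $i_0^*\colon\Hom(C,E)\to E$. As $E$ is fibrant, evaluation at $i_1$ is a trivial fibration $P(E)\to E$. The same holds for $E'$. A pair $(s,h)$ for $b$ is precisely a lift of $b$ to $P(E)$. It therefore suffices to show that
$$P(E)\longrightarrow E\times_{E'}P(E')$$
is a trivial fibration. It is a weak equivalence because its source and its target both map to $E$ by trivial fibrations. It is a fibration because it factors as
$$P(E)\longrightarrow(E\times E)\times_{E'\times E'}P(E')\longrightarrow E\times_{E'}P(E'),$$
where $E\times E$ records $(s,b)$ and the second map forgets $s$. The second map is a pull-back of $p$. The first is a pull-back of
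$$\Hom(C,E)\longrightarrow(E\times E)\times_{E'\times E'}\Hom(C,E'),$$
which is a fibration by the push-out product axiom.
\end{proof}

Let $A$ and $B$ be the underlying sequences of $\D$ and $\uD$. By Remark \ref{seq}, $A$ is a semigroup and $B$ is a monoid. Let $A_+=\unit\amalg A$ be the monoid obtained from $A$ by freely adjoining a unit. Then $\psi\colon A\to B$ extends to a morphism of monoids $\psi_+\colon A_+\to B$.

\begin{prop}\label{lift}
Consider a commutative square of monoids
$$\xymatrix{A_+\ar[r]^f\ar[d]_{\psi_+}&E\ar[d]^p\\ B\ar[r]_g\ar@{-->}[ru]&E'}$$
where $p$ is a fibration between fibrant objects of $\VN$ and $fu$ is homotopy invertible. Then there is a dashed morphism of monoids making both triangles commute.
\end{prop}

\begin{proof}
We first build $B$ from $A_+$ by repeatedly adjoining the divisions which are missing. More precisely, we construct cofibrations between cofibrant objects of $\VN$,
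$$A=B_{-1}\stackrel{j_0}{\longrightarrow}B_0\stackrel{j_1}{\longrightarrow}B_1\stackrel{j_2}{\longrightarrow}\cdots,$$
where $j_1,j_2,\dots$ are morphisms of monoids, and a division $\delta_n$ of each $j_n$.

The sequence $A$ is cofibrant by Theorem \ref{model}(1). Let $j_0$ be its inclusion in $B_0=A_+$, and let $\delta_0$ be induced by the $\D$-algebra structure of $A$. Given $j_n$ and $\delta_n=(s,t,h,k)$, let $j_{n+1}\colon B_n\to B_{n+1}$ be the universal morphism of monoids equipped with a division $\delta_{n+1}$ of $j_{n+1}$ such that
$$\delta_{n+1}j_n=j_{n+1}\delta_n.$$
It is obtained by four push-outs of monoids. Two push-outs along $T(j_n)$ extend $s$ and $t$ to $B_n$. Two push-outs along $T((i_0,i_1)\odot j_n)$ then extend $h$ and $k$ to homotopies with the required ends. By Remark \ref{SS}, $j_{n+1}$ is a cofibration in $\VN$.

The colimit $B_\infty$ of this sequence is a monoid, and the $\delta_n$ glue to a division of its identity map. So $B_\infty$ is a $\uD$-algebra and $A\to B_\infty$ is a morphism of $\D$-algebras. Let $Z$ be a $\uD$-algebra, with division $\delta_Z$. A morphism of $\D$-algebras $A\to Z$ extends uniquely to a morphism of monoids $z_0\colon B_0\to Z$, and $z_0\delta_0=\delta_Zz_0j_0$. By the universal property, any morphism of monoids $z_n\colon B_n\to Z$ with $z_n\delta_n=\delta_Zz_nj_n$ has a unique extension $z_{n+1}$ with $z_{n+1}\delta_{n+1}=\delta_Zz_n$. Hence $A\to Z$ extends uniquely to a morphism of $\uD$-algebras $B_\infty\to Z$. As $A$ is the free $\D$-algebra on $\unit[1]$, it follows that $B_\infty$ is the free $\uD$-algebra on $\unit[1]$. This identifies $B_0\to B_\infty$ with $\psi_+$.

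We now lift step by step, starting from $f_0=f$. Suppose that $f_n\colon B_n\to E$ is a morphism of monoids which extends $f$ and lifts $g|_{B_n}$. Apply Lemma \ref{div} with
$$j=j_n,\qquad b=f_n,\qquad\alpha=f_n\delta_n,\qquad\beta=g\delta_{n+1}.$$
The resulting division of $f_n$ extends $\alpha$, so it defines an extension $f_{n+1}\colon B_{n+1}\to E$ of $f_n$. It lifts $\beta$, so $pf_{n+1}=g|_{B_{n+1}}$. The colimit of the $f_n$ is the required morphism.
\end{proof}

\begin{prop}\label{key}
The morphism $\psi\colon\D\to\uD$ is a weak equivalence.
\end{prop}

\begin{proof}
We make $B$ act on a fibrant replacement of $A$. Choose a trivial cofibration of operads $\uD\into N$ with $N$ fibrant, and factor $\D\to N$ as a trivial cofibration $\D\into M$ followed by a fibration $q\colon M\onto N$. The sequences $M$ and $N$ are fibrant, and they are cofibrant by Theorem \ref{model}(1). Put
$$E=\Hom(M,M)\times_{\Hom(M,N)}\Hom(N,N),\qquad E'=\Hom(N,N).$$
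These are the endomorphism monoids of $q$ and of $N$. A morphism of monoids $R\to E$ amounts to left $R$-module structures on $M$ and $N$ for which $q$ is linear. The monoid $E'$ is fibrant, and the projection $p\colon E\to E'$ is a fibration because it is a pull-back of $\Hom(M,q)$.

The maps $A\to M\to N$ are morphisms of semigroups and $B\to N$ is a morphism of monoids. So left multiplication defines morphisms of monoids $f\colon A_+\to E$ and $g\colon B\to E'$ with $pf=g\psi_+$. The monoid $\D(1)$ also acts compatibly on $M$ and $N$, by $\circ_1$. The corresponding morphism $\D(1)\to E$ sends $\lambda$ to left multiplication by $u$, that is, to $fu$. Thus $fu$ is homotopy invertible by Lemma \ref{inv}.

Proposition \ref{lift} now gives a left $B$-module structure on $M$ which extends the action of $A_+$ and makes $q$ a $B$-linear map. Let $r\colon B\to M$ be given by acting on the element $u$ of $M$. Then the following diagram commutes:
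$$\xymatrix@C=40pt{A\ar[r]^{-\cdot u}\ar[d]_\psi&A\ar[r]^\sim&M\ar[d]^q\\
B\ar[r]_{-\cdot u}\ar[rru]^r&B\ar[r]_\sim&N}$$
The two maps $-\cdot u$ are the actions of $\rho$ on the $\D(1)$-modules $A$ and $B$, so they are weak equivalences by Lemma \ref{inv}. Hence $r\psi$ and $qr$ are weak equivalences. Then $r$ has a right and a left inverse in $\Ho\VN$, so it is a weak equivalence, and so is $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cof}]
By Proposition \ref{key}, Lemma \ref{reduce} applies to $\mathcal P=\D$.
\end{proof}

The same proposition identifies the components hit by $\phi^*$. For an operad $\mathcal O$, the sets $\pi_0\mathcal O(n)=\Ho\V(\unit,\mathcal O(n))$ form an operad of sets, which is functorial on $\Ho\Op(\V)$.

\begin{cor}\label{image}
A morphism $\xi\colon\Ass\to\mathcal O$ in $\Ho\Op(\V)$ factors through $\phi$ if and only if there is a class $v\in\pi_0\mathcal O(0)$ with $\xi(\mu)\circ_1v=\id=\xi(\mu)\circ_2v$ in $\pi_0\mathcal O(1)$.
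\end{cor}

\begin{proof}
The condition is clearly necessary. For the converse we may replace $\mathcal O$ by a weakly equivalent operad, so we may represent $\xi$ by a cofibration $\Ainf\into\mathcal O$. Pushing out along $\Ainf\to\Ass$, which is harmless by Theorem \ref{model}(2), and taking a fibrant replacement, we may assume that $\xi$ is an actual morphism to a fibrant operad. Send $u$ to a representative of $v$, and $s$ and $t$ to $\id$. The two equations provide homotopies $h$ and $k$, so $\xi$ extends to $\D$. Finally, $\Ass\to\D$ factors in the homotopy category as $\Ass\to\uAss\to\uD\cong\D$.
\end{proof}

\begin{rem}
For endomorphism operads, statements of this kind are known from \cite{LM,HA,moduli}. At the end of Section 5 of the arXiv version of \cite{units}, the statement for arbitrary DG-operads is left open and expected to fail. Corollary \ref{image} shows that it holds.
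\end{rem}

\section{Transference}\label{transfer}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F\colon\W\rightleftarrows\V\colon G$ be the given symmetric monoidal Quillen adjunction. Here $\W$ is the category of simplicial sets or of chain complexes, a base category with cofibrant tensor unit. The left adjoint of a monoidal Quillen adjunction is strong monoidal \cite[Definition 4.2.16]{Hovey}. So $\unit_{\V}\cong F(\unit_{\W})$ is cofibrant, and Theorem \ref{cof} applies to $\V$.

The conclusion also holds if the adjunction is only assumed to be weak symmetric monoidal, and this is where the strong unit axiom enters. We use the change of base theorem \cite[Proposition 4.1 and Theorem E.2]{II}, in the following case. If $\W$ has cofibrant tensor unit and $\V$ satisfies the strong unit axiom, then $G$ induces a Quillen adjunction $F^{\mathrm{oper}}\colon\Op(\W)\rightleftarrows\Op(\V)\colon G$, and $\mathbb LF^{\mathrm{oper}}$ takes the map $\phi$ of $\W$ to an arrow isomorphic to the map $\phi$ of $\V$. The former is a homotopy epimorphism by Theorem \ref{cof}. So is the latter, by the natural weak equivalence
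$$\Map(\mathbb LF^{\mathrm{oper}}(-),\mathcal O)\simeq\Map(-,\mathbb RG(\mathcal O)).$$
\end{proof}

\begin{rem}
Derived mapping spaces depend only on the weak equivalences \cite{DK2}. So Theorem \ref{cof} extends to any base category whose tensor unit is cofibrant in some other base category structure with the same weak equivalences. By \cite[Theorem 1]{unit}, such a structure exists if $\V$ is combinatorial and tensoring with a cofibrant resolution of $\unit$ preserves weak equivalences. This covers symmetric spectra with the positive stable model structure, and it needs no simplicial or complicial structure on $\V$.
\end{rem}

\end{document}
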